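\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{t^{\circ}}
\newcommand{\prof}[1]{\langle #1 \rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{titlepage}
\centering
{\Large \textbf{LEVELING UP UNDER MACHINE-ASSISTED}}\\[.2cm]
{\Large \textbf{STATISTICAL DISCRIMINATION}}\\[1.5cm]
Claude. Autonomous unpublished manuscript\\[2cm]

\begin{abstract}
\noindent Zhu (2026) shows that a regulator who can verify beliefs can make two groups play the same equilibrium, though possibly the worst one. I show that, with public lottery numbers, the regulator can select the best one. The ladder intervention has a unique equilibrium, in which all but an arbitrarily small fraction of each group plays its best unconstrained equilibrium and the remaining individuals do better still. It uses no model parameter and tolerates feature, sample, and label bias at once. With unbiased data and a positive cost density, a variant also leaves the decision maker no worse off. Impossibility results show that the small fraction, the lottery, and these last two conditions are all needed.
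\end{abstract}
\end{titlepage}

\section{Introduction}

An employer who expects few applicants from a group to be qualified sets a demanding standard for them. A demanding standard can make qualification a poor investment, so that the employer turns out to be right. The same employer and the same applicants could instead have settled on a lenient standard and a high rate of qualification, to everybody's benefit. In the theory of \citet{coate1993}, a group suffers statistical discrimination when it is caught in the first arrangement while another group enjoys the second. A regulator can end the disparity by raising the one group or by lowering the other.

\citet{zhu2026} studies this problem when the decision maker (DM) obtains her beliefs from a machine learning algorithm, so that a regulator can inspect them. His main result, Theorem 1, says that under the common identity intervention the equilibria are exactly those in which both groups play the same unconstrained equilibrium. Any unconstrained equilibrium can be the common one, including the worst. His Theorem 2 shows that play moves to the favored group's current equilibrium, provided that equilibrium is locally stable and the favored group is a large enough majority. He argues that selecting the Pareto-dominant equilibrium is out of reach, since a regulator who does not know the parameters cannot recognize it.

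In this paper I select it, for all but an arbitrarily small fraction of the population. I keep Zhu's equilibrium concept and his requirement that the regulator know no parameters. The one addition is that each individual has a public lottery number, such as the last digits of an identification number, which affects neither her costs nor her features.

The intervention, which I call the \textbf{ladder}, works as follows. The DM chooses a standard for each group. For a small set of lottery numbers the standard is capped, and the caps run from accepting everyone up to no restriction. Individuals with these numbers invest according to the standards they face. The DM's own beliefs therefore record how the group responds to every standard more lenient than hers. The regulator puts one question to those beliefs:
\begin{quote}
Is there a more lenient standard under which the last person accepted is at least as promising as the last person accepted under the current one?
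\end{quote}
If there is, the standard is rolled back. If not, the DM chooses freely.

In every unconstrained equilibrium, the DM just breaks even on the last person she accepts. So all equilibria have equally promising marginal candidates, and only the most lenient one, which is the best, passes the test. The regulator never needs to know the DM's break-even point. Moreover, the caps do not distort the DM's choice, because a small change in her standard does not reach those whose caps are well below it.

Theorem \ref{main} shows that the ladder has a unique equilibrium, in which everyone who is not protected by a cap plays the best unconstrained equilibrium. Zhu treats group-dependent features, feature bias, sample bias, and label bias one at a time. Feature bias requires a second intervention and a cyclically monotone distortion, and with group-specific costs common identity can do serious harm. Theorem \ref{main} covers all of these together with one rule. Theorem \ref{dynamics} shows that play reaches the unique equilibrium in two rounds from any pair of unconstrained equilibria, and that a variant reaches its unique equilibrium in six rounds from any state. Neither group sizes nor stability matter. With unbiased data, Theorem \ref{nolottery} obtains convergence to the best equilibrium without any lottery.

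The caps may cost the DM a little. With unbiased data and a positive cost density, Theorem \ref{noloss} removes this cost: there is an intervention whose unique equilibrium is at least as good as every unconstrained equilibrium for every party. Section \ref{limits} shows what cannot be done. An intervention whose equilibria always select the best unconstrained one must sometimes apply infinitely many different policies, and neither extra hypothesis of Theorem \ref{noloss} can be dropped.

I take two ideas from \citet{zhu2026}. One is that beliefs reveal how features are ordered by likelihood. The other is that two parameterizations can share an equilibrium that is best in only one of them, an argument in the spirit of \citet{maskin1999}. Common identity itself is due to \citet{pope2011}, \citet{ghili2019}, and \citet{yang2020}. \citet{komiyama2018} and \citet{hu2018} give other constraints that equalize groups in equilibrium. \citet{chung2000}, \citet{craig2017}, and \citet{liu2020} address bad equilibria with insurance or subsidies, whereas I use no transfers. \citet{somerstep2024} show that an employer who anticipates the workers' response can outperform a reactive one. A local version of that gain pays for the caps in Theorem \ref{noloss}.

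That an arbitrarily small distortion can overcome an impossibility is the lesson of virtual implementation \citep{matsushima1988, abreu1991}. Treating identical agents differently in order to remove bad equilibria is familiar from \citet{segal2003} and \citet{winter2004}, and \citet{fang2001} shows how a seemingly irrelevant activity can usefully divide a labor market. The regulator's question resembles the search for a less discriminatory alternative in disparate impact law.

\section{Model}\label{model}

The model is that of \citet{zhu2026}, with his extensions allowed simultaneously and with lottery numbers added.

A unit mass of individuals is divided into groups $g \in \{A, B\}$ of sizes $\lambda_g > 0$. A member of $g$ draws a cost from a continuous CDF $H_g$ that is strictly increasing on $\R$. Independently, she draws a public lottery number $z$, uniform on $[0,1]$. The members of $g$ with number $z$ form a \emph{cohort}, which is itself a continuum. Knowing both draws, an individual either pays her cost and becomes qualified ($q$) or remains unqualified ($u$). Her features $x \in [0,1]^N$ are then drawn from a density $p_{g,q}$ or $p_{g,u}$. These densities are positive almost everywhere and do not depend on $z$. Objects that agree almost everywhere are identified. I omit the index $g$ when only one group is under discussion.

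The DM sees $(g,z,x)$ and applies to each cohort a decision policy $d : [0,1]^N \to \{0,1\}$. Acceptance is worth $1$ to the individual. To the DM it is worth $1-s$ if the individual is qualified and $-s$ if not, where $s \in (0,1)$. These are Zhu's payoffs $v_q$ and $-v_u$, divided by $v_q + v_u$. Rejection is worth $0$ to both. Write $Q(d) := \int d\,p_q\,dx$ and $U(d) := \int d\,p_u\,dx$. A cohort facing $d$ has \emph{incentive} $Q(d) - U(d)$, and its \emph{response} is that the fraction $H(Q(d) - U(d))$ becomes qualified. If the qualified fraction is $\pi$, the DM's \emph{realized payoff} from the cohort is
\begin{align*}
R(d,\pi) := (1-s)\,\pi\, Q(d) - s\,(1-\pi)\,U(d) \ \in [-s, 1-s].
\end{align*}

The DM acts on the output of an algorithm, whose training data may be biased. Let $\ell := p_q/p_u$ be the likelihood function. For a cohort with qualified fraction $\pi \in (0,1)$, the algorithm reports the feature density and beliefs
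\begin{align*}
\mu \ \propto\ m\cdot\big(\pi p_q + (1-\pi)p_u\big), \qquad f = \beta\,\rho_q(\ell) + (1-\beta)\,\rho_u(\ell),
\end{align*}
where $\beta := \pi \ell/(\pi \ell + 1 - \pi)$. Here $m = m_g$ is a positive sampling weight, integrable against $p_q$ and $p_u$. The number $\rho_y(\ell) = \rho_{g,y}(\ell)$ is the probability that an individual of quality $y$ is labeled qualified. I call $f(x)$ the individual's \emph{score}. Labels are \emph{correct} if $\rho_q \equiv 1$ and $\rho_u \equiv 0$. The data are \emph{unbiased} if, in addition, $m$ is constant. Taking the reports as given, the DM maximizes
\begin{align}\label{objective}
\sum_g \lambda_g \int_0^1 \int_{[0,1]^N} d_{g,z}(x)\,\mu_{g,z}(x)\,\big(f_{g,z}(x) - s\big)\,dx\,dz.
\end{align}

\begin{assumption}\label{regular}
In each group:
\begin{itemize}
\item[(i)] Under Lebesgue measure, $\ell$ has a continuous and strictly increasing CDF $\Lambda$ on $[0,\infty]$.
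\item[(ii)] Either labels are correct, or $\rho_q \geq \rho_u$ are distinct, continuous, strictly increasing functions from $[0,\infty]$ to $[0,1]$ with $\rho_u(0) < s < \rho_q(\infty)$.
\end{itemize}
\end{assumption}

Part (i) is Zhu's assumption on the likelihood function, with range read as essential range. Part (ii) adds continuity to his label bias assumption. Its other additions only set aside cases in which the DM's preferred policy does not depend on $\pi$, so that there is nothing to select. No relation between the two groups is assumed.

\begin{definition}
The rank of $x$ is $r(x) := \Lambda(\ell(x))$. The standard $t \in [0,1]$ is the policy that accepts $x$ if and only if $r(x) \geq t$. Its likelihood cutoff is $l(t) := \Lambda^{-1}(t)$. The neutral standard is $\tn := \Lambda(1)$.
\end{definition}

We can write $f(x) = F(r(x),\pi)$, where $F$ is continuous on $[0,1]\times(0,1)$. Call $F(\cdot,\pi)$ the cohort's \emph{belief curve}. It is strictly increasing, because raising the likelihood from $l$ to $l'$ raises $\beta$ to some $\beta' > \beta$ and changes the score by
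\begin{align*}
(\beta'-\beta)\big(\rho_q(l')-\rho_u(l')\big) + \beta\big(\rho_q(l')-\rho_q(l)\big) + (1-\beta)\big(\rho_u(l')-\rho_u(l)\big) > 0.
\end{align*}
Assumption \ref{regular} also implies that $F(0,\pi) < s < F(1,\pi)$, that $F$ is nondecreasing in $\pi$, and that different values of $\pi$ give different belief curves.

The acceptance probabilities $Q(t)$ and $U(t)$ are continuous and strictly decreasing. Let $C := Q - U$ and $h := H \circ C$, so that $h(t)$ is the response to standard $t$. Since $p_q - p_u$ is negative at ranks below $\tn$ and positive at ranks above it, $C$ and $h$ are strictly increasing on $[0,\tn]$ and strictly decreasing on $[\tn,1]$. Since $C(0) = C(1) = 0$, we have $h \geq h(0)$.

Facing a cohort that has responded to $t$, an unconstrained DM chooses the standard $G(t) \in (0,1)$ that solves $F(G(t),h(t)) = s$. The function $G$ is continuous, nonincreasing on $[0,\tn]$, and nondecreasing on $[\tn,1]$. With correct labels it is strictly monotone on each of these intervals.

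\begin{definition}
A standard $t$, together with the response $h(t)$, is an unconstrained equilibrium if $G(t) = t$. The marginal score of a standard $t$ is $\Phi(t) := F(t,h(t))$.
\end{definition}

So $t$ is an unconstrained equilibrium exactly when $\Phi(t) = s$. The function $\Phi$ is continuous, is strictly increasing on $[0,\tn]$, and satisfies $\Phi(0) < s < \Phi(1)$. Hence there is a least unconstrained equilibrium $t^*$. An individual with cost $c$ who faces standard $t$ obtains $\max\{Q(t) - c, U(t)\}$, which is strictly decreasing in $t$. If $t > t^*$ is another unconstrained equilibrium, then $\Phi(t) = \Phi(t^*)$ forces $h(t) < h(t^*)$. With correct labels, $t^*$ is the unique policy maximizing $R(\cdot,h(t^*))$, and so $R(t,h(t)) < R(t,h(t^*)) < R(t^*,h(t^*))$. This gives the ranking familiar from \citet{coate1993}.

\begin{lemma}\label{best}
There is a least unconstrained equilibrium $t^* \in (0,1)$, and $\Phi < s$ on $[0,t^*)$. Every individual strictly prefers $t^*$ to any other unconstrained equilibrium. If labels are correct, so does the DM.
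\end{lemma}

I call $t^* = t_g^*$ the group's \emph{best equilibrium}. Say that the groups are \emph{equivalent} if they have the same $H$, the same $(\rho_q,\rho_u)$, and the same distribution of $\ell(x)$ among the unqualified. They then have the same distribution of $\ell(x)$ among the qualified, since $p_q = \ell p_u$. Their best equilibria are therefore the same, in the sense of having the same likelihood cutoff, acceptance probabilities, and qualified fraction. The groups are equivalent in Zhu's original, separable, feature bias, and sample bias models, and in any combination of them.

\section{Interventions}

A \emph{state} assigns a qualified fraction in $(0,1)$ to each cohort, and a \emph{profile} assigns a decision policy to each cohort, both measurably. A state produces the \emph{data} $(\mu_{g,z}, f_{g,z})_{g,z}$.

\begin{definition}
An intervention maps data to a set of allowed profiles. A constrained equilibrium is a profile that maximizes \eqref{objective} over the allowed set when the data are produced by the response to that same profile.
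\end{definition}

With one cohort per group, these are Zhu's definitions. In particular, an intervention cannot refer to $H_g$, $s$, or any other parameter, except through the data.

\subsection{The Ladder}

Beliefs are strictly increasing in rank. So $r(x)$ is the Lebesgue measure of $\{x' : f(x') \leq f(x)\}$, computed in any cohort of the group. From beliefs alone, the regulator can thus name every standard and read every cohort's belief curve.

Fix $\e \in (0,1)$. A \emph{ladder} is a nondecreasing function $\g : [0,1] \to [0,1]$ that equals $1$ on $[\e,1]$. I require that it either be continuous or take finitely many values, each on an interval of positive length. Its values are called \emph{rungs}, and $\Gamma$ is the set of rungs. The \emph{basic ladder} is $\g(z) = \min\{z/\e, 1\}$. For $T \in [0,1]$, let $\prof{T}$ be the profile for a group under which cohort $z$ faces the standard $\min\{\g(z), T\}$.

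Call a group's beliefs \emph{regular} if there is a continuous map $a \mapsto \psi_a$, from $\Gamma$ to the continuous functions on $[0,1]$ with the supremum norm, such that almost every cohort $z$ has belief curve $\psi_{\g(z)}$. This map is unique, because every nonempty relatively open set of rungs is occupied by a positive mass of cohorts. For regular beliefs, define
\begin{align*}
\hat{T} &:= \min\{a \in \Gamma : \psi \mbox{ is constant on } \Gamma \cap [a,1]\},\\
\hat{t} &:= \min\{a \in \Gamma : \psi_a(a) \geq \psi_{\hat{T}}(\hat{T})\}.
\end{align*}
The rung $\hat{T}$, above which beliefs stop changing, is the regulator's reading of the current standard. The rung $\hat{t} \leq \hat{T}$ is the lowest one whose marginal candidate scores at least as well.

\begin{definition}
The ladder intervention treats each group separately. If the group's beliefs are regular and $\hat{t} < \hat{T}$, it orders a rollback and allows only $\prof{\hat{t}\,}$. Otherwise it allows $\prof{T}$ for every $T \in [0,1]$.
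\end{definition}

The objective \eqref{objective} is additive across groups, so we can analyze one group at a time. It is also continuous in $T$, so the DM always has a best response. Bad equilibria will not be removed by leaving her without one, a device criticized by \citet{jackson1992}.

Call a standard $T$ \emph{justified} if $\Phi(a) < \Phi(T)$ for all $a \in [0,T)$. Every $T \leq \tn$ is justified. By Lemma \ref{best}, $t^*$ is the only justified standard with $\Phi(T) = s$.

Let $\g$ be continuous with $\g(0) \leq \tn$, and let the state be the response to $\prof{T}$. Beliefs are then regular, with $\psi_a = F(\cdot, h(\min\{a,T\}))$. If $T \leq \g(0)$, then $\hat{t} = \hat{T} = \g(0)$ and $T$ is justified. Suppose $T > \g(0)$. Since $h$ is constant on no interval and different qualified fractions give different belief curves, $\hat{T} = T$. For rungs $a \leq T$ we have $\psi_a(a) = \Phi(a)$. So a rollback occurs exactly when $\Phi(a) \geq \Phi(T)$ for some $a \in [\g(0),T)$. Because $\Phi$ is increasing on $[0,\g(0)]$, this is the same as $T$ not being justified. In summary:

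\begin{lemma}\label{audit}
Let $\g$ be continuous with $\g(0) \leq \tn$, and let the state be the response to $\prof{T}$. A rollback occurs if and only if $T$ is not justified. In that case $\hat{t}$ is the least rung $a$ with $\Phi(a) \geq \Phi(T)$, and $\hat{t} < T$.
\end{lemma}

The next lemma describes the DM's choice when there is no rollback.

\begin{lemma}\label{choice}
Fix any ladder, and let the DM choose among all $\prof{T'}$ with $T' \in [0,1]$.
\begin{itemize}
\item[(a)] If the state is the response to $\prof{T}$ and $\Phi(T) \neq s$, then $\prof{T}$ is not optimal.
\item[(b)] If the state is the response to $\prof{t^*}$, then $\prof{t^*}$ is uniquely optimal.
\item[(c)] If every cohort has qualified fraction $h(t)$, then $\prof{G(t)}$ is uniquely optimal.
\end{itemize}
\end{lemma}

\begin{proof}
Any change in $T'$ changes the decision for a positive mass of individuals in the cohorts $z \geq \e$. Since $\mu > 0$, it is enough to compare the scores of the affected individuals with $s$.

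(a) Suppose $\Phi(T) < s$, so that $T < 1$. Moving to $T' > T$ affects only cohorts with $\g(z) > T$. It rejects individuals with scores $F(r,h(T))$, where $r \in [T,T')$. These scores are below $s$ if $T'$ is close to $T$. Now suppose $\Phi(T) > s$, so that $T > 0$. Moving to $T' < T$ accepts additional individuals with scores $F(r,h(a))$, where $T' \leq r < a \leq T$. By continuity, these scores exceed $s$ if $T'$ is close to $T$. In both cases the DM strictly gains.

(b) Moving up rejects individuals with scores $F(r,h(t^*))$, where $r \geq t^*$. Almost all of these exceed $s$. Moving down accepts individuals with scores $F(r,h(a))$, where $r < a \leq t^*$. These satisfy $F(r,h(a)) < \Phi(a) \leq s$, by Lemma \ref{best}. In both cases the DM strictly loses.

(c) Every belief curve crosses $s$ at $G(t)$. So $\min\{\g(z),G(t)\}$ is the unique best standard for cohort $z$ among those not exceeding $\g(z)$.
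\end{proof}

Now let $\g$ be as in Lemma \ref{audit}. A constrained equilibrium is an allowed profile, so it has the form $\prof{T}$. A rollback would exclude $\prof{T}$, so $T$ is justified and the DM chooses freely. Lemma \ref{choice}(a) gives $\Phi(T) = s$, and hence $T = t^*$. Conversely, $t^*$ is justified, so the response to $\prof{t^*}$ triggers no rollback, and the DM chooses $\prof{t^*}$ by Lemma \ref{choice}(b). This establishes the main result.

\begin{theorem}\label{main}
Impose the ladder intervention with the basic ladder, or with any continuous ladders satisfying $\g_g(0) \leq \tn_g$. In every parameterization there is exactly one constrained equilibrium, and in it group $g$ faces $\prof{t_g^*}$. Every cohort with $\g_g(z) \geq t_g^*$, and in particular every cohort with $z \geq \e$, plays its group's best equilibrium. All other individuals are strictly better off than in that equilibrium.
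\end{theorem}

With the basic ladder, the intervention refers to nothing but beliefs. Since $R$ takes values in an interval of length one, the DM's realized payoff is within $\e$ of her payoff when everyone plays the best equilibrium. On the cohorts $z \geq \e$, she does exactly what she would do if unconstrained.

When the groups are equivalent, the cohorts $z \geq \e$ of both groups play the same unconstrained equilibrium. This is the conclusion of Theorems 1, 3, 4, and 5 of \citet{zhu2026}, except that the common equilibrium must now be the Pareto-dominant one. If the groups also share a likelihood function, as in his original model, they are treated identically at every lottery number.

\subsection{Best-Response Dynamics}

Fix an initial state. In each round $n = 1, 2, \ldots$, the DM chooses an optimal allowed profile given the current data, and the response to it becomes the next state.

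Suppose all cohorts of a group initially play an unconstrained equilibrium $t_0$, and the basic ladder is imposed. Beliefs do not vary with $z$, so there is no rollback in round 1, and the DM chooses $\prof{t_0}$ by Lemma \ref{choice}(c). If $t_0 \neq t^*$, then $t_0$ is not justified, and by Lemma \ref{audit} round 2 brings a rollback to $\prof{t^*}$. Once reached, $\prof{t^*}$ is repeated, by Lemmas \ref{audit} and \ref{choice}(b). This proves the first part of the next theorem.

\begin{theorem}\label{dynamics}
Fix $\e \in (0,1)$.
\begin{itemize}
\item[(a)] Suppose each group initially plays some unconstrained equilibrium. Under the basic ladder, play is at the unique constrained equilibrium from round 2 on. No individual ever faces a higher standard than her initial one.
\item[(b)] There is an intervention, depending only on current beliefs, with the following property. In every parameterization and from every initial state, play is at one and the same profile from round 6 on. This profile is the unique constrained equilibrium. In it, the cohorts $z \geq \e$ of group $g$ face $t_g^*$, and no cohort of $g$ faces a higher standard.
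\end{itemize}
\end{theorem}

Part (b) is proved in the appendix. Its intervention is more drastic than the basic ladder, since it may pass through a round in which everyone is accepted.

\begin{remark}
In part (a), the regulator can read $t_g^* = \hat{T}$ from beliefs after round 2. Suppose it imposes that standard on all cohorts in round 3 and then withdraws. From then on, the whole population plays the best equilibrium exactly, with an unconstrained DM.
\end{remark}

\subsubsection{Dynamics Without a Lottery}

Return to one cohort per group, and let the data be unbiased. The regulator can now compute $\pi = \int f\mu\,dx$. It can therefore identify the neutral standard, which accepts $x$ if and only if $f(x) \geq \pi$. Unlike an intervention as defined above, the following program also uses the date and the DM's past choices.

\begin{definition}
For each group, the neutral start program imposes the standard $t_1 = \tn$ in round 1 and lets the DM choose $t_2$ freely. If $t_2 \geq \tn$, the program ends. Otherwise, in each round $n \geq 3$ it requires a standard $t_n \leq \min\{\tn, t_{n-1} + 1/n\}$.
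\end{definition}

The first round creates the largest possible incentive. What follows combines iteration from an extreme point, as in \citet{milgrom1990}, with diminishing steps, as in \citet{robbins1951}.

\begin{theorem}\label{nolottery}
Let the data be unbiased. Under the neutral start program, $t_n \to t^*$ in each group, from every initial state. If $t^* \geq \tn$, the program binds at most in round 1. If $t^* < \tn$ and $G$ is differentiable at $t^*$ with $|G'(t^*)| < 1$, it binds in finitely many rounds.
\end{theorem}

The proof is in the appendix. Compared with Theorem 2 of \citet{zhu2026}, convergence needs neither a large majority nor local stability. The limit is the best equilibrium even if neither group was playing it.

\subsection{Leaving No One Worse Off}

\begin{definition}
An intervention is loss-free on a class of parameterizations if, in each of them, a constrained equilibrium exists and every constrained equilibrium has the following property: almost every individual's expected payoff, given her group, cost, and lottery number, and the DM's total realized payoff are at least as high as when all cohorts play the best equilibrium.
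\end{definition}

Let the data be unbiased, and let $H$ have a positive derivative everywhere. The ladder can now start at $\tn$. For $j = 1, 2, \ldots$, define
\begin{align*}
\g^j(z) := \max\big\{\tn, \min\{(z/\e)^{1/j}, 1\}\big\}.
\end{align*}
Theorem \ref{main} applies to each $\g^j$. If $t^* \leq \tn$, no cap binds in equilibrium, and all cohorts play the best equilibrium.

Suppose instead that $t^* > \tn$, so that $l(t^*) > 1$. Put $\pi^* := h(t^*)$ and $D(t) := R(t,h(t)) - R(t^*,\pi^*)$. For $t < t^*$, let $\Delta Q := Q(t) - Q(t^*)$ and $\Delta U := U(t) - U(t^*) > 0$. Then
\begin{align*}
D(t) = \big(h(t)-\pi^*\big)\big[(1-s)Q(t) + sU(t)\big] + (1-s)\pi^*\Delta Q - s(1-\pi^*)\Delta U.
\end{align*}
We have $\Delta Q \geq l(t)\Delta U$, and the equilibrium condition reads $s(1-\pi^*) = (1-s)\pi^* l(t^*)$. With $\eta := H'(C(t^*))/2$, for $t$ close enough to $t^*$,
\begin{align*}
h(t) - \pi^* \geq \eta(\Delta Q - \Delta U) \geq \eta\,(l(t)-1)\,\Delta U > 0.
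\end{align*}
Combining these facts,
\begin{align*}
\frac{D(t)}{\Delta U} \geq \eta\,\big(l(t)-1\big)\,s\,U(t^*) - \big(l(t^*) - l(t)\big).
\end{align*}
The right side has a positive limit as $t \uparrow t^*$. So $D > 0$ on $[a,t^*)$ for some $a \in (\tn,t^*)$. A slightly lenient standard benefits the DM, because the investment it induces outweighs the marginal candidates it admits.

Choose $b \in (a,t^*)$ and let $\delta := \min_{[a,b]} D > 0$. For $t \in [\tn,1)$, the cohorts with $\g^j(z) \leq t$ have mass $\e t^j$. Since $D \geq -1$,
\begin{align}\label{gain}
\int_0^1 D\big(\min\{\g^j(z),t^*\}\big)\,dz \ \geq\ \e\big[\delta(b^j - a^j) - a^j\big] \ >\ 0
\end{align}
for all large $j$. How large $j$ must be depends on the parameters. The appendix shows that the regulator can read a suitable $j$ from the data without creating new equilibria.

\begin{theorem}\label{noloss}
Fix $\e \in (0,1)$. There is an intervention that is loss-free, and has a unique constrained equilibrium, on the class of parameterizations with unbiased data and everywhere positive $H_g'$. If $t_g^* \leq \tn_g$, all cohorts of $g$ play the best equilibrium. If $t_g^* > \tn_g$, all cohorts with $z \geq \e$ do, a positive mass of individuals are strictly better off than in it, and the DM's realized payoff from $g$ is strictly higher.
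\end{theorem}

\subsection{Finitely Many Lottery Numbers}

A regulator may prefer a few large cohorts to a continuum of them. The \emph{$n$-step ladder} is $\g(z) = \min\{\lfloor nz/\e \rfloor/n, 1\}$, which distinguishes only $n+1$ classes of lottery numbers.

\begin{proposition}\label{finite}
Under the $n$-step ladder, $\prof{t^*}$ is a constrained equilibrium, and every constrained equilibrium is $\prof{T}$ for some unconstrained equilibrium $T$. If $\Phi > s$ on some interval $(t^*, t^*+\delta)$, then $\prof{t^*}$ is the only constrained equilibrium for all large $n$.
\end{proposition}

The proof is in the appendix. The condition holds whenever $t^* < \tn$ or $\Phi'(t^*) > 0$. The required $n$ depends on the parameters, and the next result shows that this cannot be avoided.

\subsection{What Cannot Be Improved}\label{limits}

Consider identical groups with unbiased data, and fix all parameters except $H$. Say that an intervention \emph{selects} if, for every $H$, it has a constrained equilibrium, and in each constrained equilibrium some positive mass of cohorts plays the best equilibrium. This asks for much less than Theorem \ref{main} delivers.

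Take any intervention, any $H$ with $t^* > \tn$, and any constrained equilibrium. Let $\Sigma$ be the support of the distribution of incentives across cohorts. Fix $t \in [\tn,t^*)$. Then $t < G(t) < t^*$, because $\Phi(t) < s$ and $G$ is strictly increasing on $[\tn,1]$.

Suppose $\Sigma$ misses $[C(G(t)), C(t)]$. Being closed, it misses a bounded open interval $I$ containing that interval. Let $\theta$ be an increasing diffeomorphism of $\R$ that is the identity outside $I$ and sends $C(G(t))$ to $C(t)$. Put $\tilde{H} := H \circ \theta$. Replacing $H$ by $\tilde{H}$ leaves almost every cohort's response unchanged. The data, the allowed set, and the DM's objective are thus unchanged, and the profile remains a constrained equilibrium.

Under $\tilde{H}$, however, the response to the standard $G(t)$ is $h(t)$. So $G(t)$ is an unconstrained equilibrium, and the best equilibrium $\tilde{t}$ satisfies $\tilde{t} \leq G(t) < t^*$. If a positive mass of cohorts played $\tilde{t}$, then $C(\tilde{t})$ would lie in $\Sigma$, where $H$ and $\tilde{H}$ agree. Then $\tilde{t}$ would be an unconstrained equilibrium under $H$, which contradicts $\tilde{t} < t^*$. So the intervention does not select.

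Finally, as $t \uparrow t^*$, the intervals $[C(G(t)), C(t)]$ shrink toward $C(t^*)$ without containing it. A set that meets all of them is infinite. We conclude:

\begin{theorem}\label{necessary}
Suppose an intervention selects, and let $H$ satisfy $t^* > \tn$. In every constrained equilibrium, $\Sigma$ meets $[C(G(t)), C(t)]$ for every $t \in [\tn,t^*)$. In particular, infinitely many different policies are used, and a positive mass of cohorts does not play the best equilibrium.
\end{theorem}

Thus some form of ladder is unavoidable. Theorem \ref{main} cannot hold with $\e = 0$, nor with finitely many lottery numbers. The last proposition, proved in the appendix, shows that Theorem \ref{noloss} needs both of its hypotheses. It also shows that Zhu's exact conclusion is unattainable once his biases are combined.

\begin{proposition}\label{impossible}
\leavevmode
\begin{itemize}
\item[(a)] No intervention is loss-free on the class with identical groups, correct labels, everywhere positive $H'$, and arbitrary sampling weights.
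\item[(b)] No intervention is loss-free on the class with identical groups, unbiased data, and arbitrary $H$.
\item[(c)] Suppose that, whenever the groups are identical and the data unbiased, an intervention has a constrained equilibrium in which all cohorts play the best equilibrium. Then, for some equivalent groups with feature bias and sample bias, it has a constrained equilibrium in which the two groups play different unconstrained equilibria.
\end{itemize}
\end{proposition}

\section{Concluding Remarks}

Common identity compares one group with another. The ladder compares a group with itself under more lenient standards. This is why it needs no assumption relating the groups. It is also why it does not remove every disparity. If the groups differ in their costs, in the informativeness of their features, or in how they are mislabeled, their best equilibria may differ. The ladder then removes only the part of the disparity that is due to coordination failure. Under group-specific label bias, for instance, common identity equalizes incentives, while the ladder need not.

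I have retained three idealizations from \citet{zhu2026}. Strategies are pure, the DM takes investments as given, and the algorithm reports its population values without estimation error. The last is more demanding here, because beliefs must be learned cohort by cohort. Proposition \ref{finite} reduces the number of cohorts, but I have not determined how large they must be when the training sample is finite.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{dynamics}(b)]
The idea is to record the previous standard in the position of the ladder. For $a \in [0,1]$, let
\begin{align*}
\g_a(z) := \min\{1, \max\{0, 2z/\e - a\}\}.
\end{align*}
This is a continuous ladder. Let $\prof{a;T}$ be the profile with standards $\min\{\g_a(z),T\}$. The profiles $\prof{a;0}$ all coincide, and I write them as $\prof{0;0}$.

In the response to $\prof{0;0}$, the belief curve does not depend on $z$. In the response to $\prof{a;T}$ with $T > 0$, it is continuous in $z$, constant on $[0,\e a/2]$ and on $[\e(a+T)/2,1]$, and constant on no interval in between. So beliefs reveal $(a,T)$, whatever the parameters. They also reveal $F(\cdot,h(t))$ for each $t \leq T$, since this is the curve at $z = \e(a+t)/2$. The following rule, applied to each group, therefore depends only on beliefs.
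\begin{itemize}
\item[(i)] If $a = T$ and $T$ is justified, allow $\prof{T;T'}$ for every $T' \in [0,1]$.
\item[(ii)] If $a = 0 < T$, allow only $\prof{t;t}$, where $t$ is the least standard with $\Phi(t) \geq F(T,h(0))$. Here $t \leq T$, because $h(T) \geq h(0)$.
\item[(iii)] In all other cases, allow only $\prof{0;0}$. This includes beliefs that do not come from the response to a profile $\prof{a;T}$ in any parameterization.
\end{itemize}

The profile $\prof{0;0}$ falls under (i). By Lemma \ref{choice}(c), it is followed by $\prof{0;G(0)}$, which falls under (ii). Since $F(G(0),h(0)) = s$, the next profile is $\prof{t^*;t^*}$. That profile falls under (i) and is repeated forever, by Lemma \ref{choice}(b). So it suffices to show that $\prof{0;0}$ or $\prof{t^*;t^*}$ is played by round 4.

Whatever the initial state, some $\prof{a;T}$ is played in round 1. A profile under (iii) is followed by $\prof{0;0}$. Consider a profile under (i) with $T \notin \{0,t^*\}$. As $T$ is justified, $\Phi(T) \neq s$. By Lemma \ref{choice}(a), the DM moves to some $\prof{T;T'}$ with $T' \neq T$, which either is $\prof{0;0}$ or falls under (iii). A profile under (ii) is followed by one under (i), because the standard $t$ in (ii) is justified. The longest possible sequence is therefore (ii), (i), (iii), $\prof{0;0}$, which ends in round 4.

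Finally, a constrained equilibrium is the same thing as a constant path of the dynamics. Hence $\prof{t^*;t^*}$ is the only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nolottery}]
We have $t_2 = G(\tn)$. So $t_2 \geq \tn$ if and only if $\Phi(\tn) \leq s$. Since $\Phi$ is strictly increasing on $[0,\tn]$, this is equivalent to $t^* \geq \tn$.

Suppose $t^* \geq \tn$. For $t \in [\tn,t^*]$ we have $t \leq G(t) \leq G(t^*) = t^*$. So the unconstrained dynamics increase from $\tn$ to a fixed point of $G$ that is at most $t^*$, and hence equal to $t^*$.

Suppose $t^* < \tn$. The DM's objective is single-peaked in the standard, so for $n \geq 3$,
\begin{align*}
t_n = \min\{G(t_{n-1}),\ \tn,\ t_{n-1} + 1/n\}.
\end{align*}
All $t_n$ lie in $[0,\tn]$, where $G$ is nonincreasing. Therefore
\begin{align}
t_{n-1} \geq t^* \ &\Rightarrow\ t_n = G(t_{n-1}) \leq t^*, \label{down}\\
t_{n-1} \leq t^* \ &\Rightarrow\ \min\{t^*, t_{n-1} + 1/n\} \leq t_n \leq t^* + 1/n. \label{up}
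\end{align}
In particular, $t_n \leq t^* + 1/n$ for all $n \geq 3$. Since the harmonic series diverges, \eqref{up} implies that $t_n \geq t^*$ infinitely often. Consider a late round $i$ with $t_i < t^*$, and let $n < i$ be the last round with $t_n \geq t^*$. By \eqref{down} and \eqref{up}, $t_i \geq t_{n+1} = G(t_n)$. As $i \to \infty$, we have $n \to \infty$ and $t_n \in [t^*, t^* + 1/n]$, so $G(t_n) \to t^*$. This proves convergence.

If $|G'(t^*)| < 1$, there is a $\kappa < 1$ with $|G(t) - t^*| \leq \kappa|t - t^*|$ near $t^*$. Take a large $n$ with $e := t_n - t^* \in [0,1/n]$ and $\kappa/n \leq 1/(n+2)$. By \eqref{down}, $t_{n+1} \in [t^* - \kappa e, t^*]$. By \eqref{up} and $t_{n+2} \leq G(t_{n+1})$, we get $t_{n+2} \in [t^*, t^* + \kappa^2 e]$. The argument repeats from $n+2$, so $t_n \to t^*$ geometrically. Hence $G(t_{n-1}) < \min\{\tn, t_{n-1} + 1/n\}$ for all large $n$.
\end{proof}

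\begin{proof}[Proof of Theorem \ref{noloss}]
Fix a group. From unbiased data the regulator computes $\pi_z = \int f_z\mu_z\,dx$, $p_q = f_z\mu_z/\pi_z$, and $p_u = (1-f_z)\mu_z/(1-\pi_z)$. In every state it thus knows $\tn$, $Q$, $U$, $F$, and the ladders $\g^j$.

Say the data have \emph{shape} $(i,T)$, for an integer $i \geq 1$ and $T \in (\tn,1]$, if $z \mapsto \pi_z$ has a continuous version that is constant on $[0,\e(\tn)^i]$, strictly decreasing on $[\e(\tn)^i,\e T^i]$, and constant on $[\e T^i,1]$. The data have at most one shape. If they have one, put $\hat{h}(t) := \pi_{\e t^i}$ for $t \in [\tn,T]$, put $\hat{s} := F(T,\hat{h}(T))$, and let
\begin{align*}
W(t) := (1-\hat{s})\,\hat{h}(t)\,Q(t) - \hat{s}\,(1-\hat{h}(t))\,U(t).
\end{align*}
Let $J$ be the least $j \geq 1$ with $\int_0^1 W(\min\{\g^j(z),T\})\,dz > W(T)$. If there is no such $j$, or the data have no shape, let $J := 1$. The intervention allows whatever the ladder intervention with ladder $\g^J$ allows at these data.

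Consider a constrained equilibrium, and let $J$ be computed from its data. It is also a constrained equilibrium for the fixed ladder $\g^J$. By Theorem \ref{main}, its standards are $\min\{\g^J(z),t^*\}$.

If $t^* \leq \tn$, all cohorts face $t^*$. Conversely, that profile yields $J = 1$, and it is a constrained equilibrium by Theorem \ref{main} applied to $\g^1$.

Let $t^* > \tn$. For any $i$, the response to the standards $\min\{\g^i(z),t^*\}$ produces data of shape $(i,t^*)$, with $\hat{h} = h$ on $[\tn,t^*]$ and $\hat{s} = s$. Then $W(t) - W(t^*) = D(t)$. So $J$ equals the least $j$ for which the integral in \eqref{gain} is positive. Call it $j^*$. It exists by \eqref{gain} and does not depend on $i$. Thus the only candidate has standards $\min\{\g^{j^*}(z),t^*\}$. Its data yield $J = j^*$, so it is a constrained equilibrium by Theorem \ref{main} applied to $\g^{j^*}$. The DM strictly gains, by the definition of $j^*$. No cohort faces a standard above $t^*$, and the cohorts $z < \e (t^*)^{j^*}$ face a lower one.
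\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let the state be the response to $\prof{T}$, and let $T^+$ be the least rung that is at least $T$. Beliefs are regular, $\hat{T} \leq T^+$, and $\psi_{\hat{T}} = F(\cdot,h(T))$. Every rung $a < \hat{T}$ satisfies $a < T$ and $\psi_a(a) = \Phi(a)$. A rollback would therefore exclude $\prof{T}$. So in a constrained equilibrium there is no rollback, and $\Phi(T) = s$ by Lemma \ref{choice}(a).

Let $T = t^*$. If $\hat{T} \geq t^*$, then $\psi_{\hat{T}}(\hat{T}) \geq s > \Phi(a)$ for all rungs $a < \hat{T}$. If $\hat{T} < t^*$, then $h(\hat{T}) = h(t^*)$, which forces $\hat{T} < \tn$. In that case $\psi_{\hat{T}}(\hat{T}) = \Phi(\hat{T}) > \Phi(a)$ for all $a < \hat{T}$. Either way there is no rollback, and $\prof{t^*}$ is a constrained equilibrium by Lemma \ref{choice}(b).

Now suppose $\Phi > s$ on $(t^*,t^*+\delta)$. The unconstrained equilibria other than $t^*$ form a compact set $E \subset [t^*+\delta,1]$, and we may assume it is nonempty. Since $\Phi$ is strictly increasing on $[0,\tn]$, $\min E > \tn$. Let $1/n < \min E - \tn$ and $T \in E$. The last rung $a$ below $T$ exceeds $\tn$, so $h(a) \neq h(T)$ and $\hat{T} = T^+$. Thus $\psi_{\hat{T}}(\hat{T}) = F(T^+,h(T))$, which tends to $s$ as $n \to \infty$, uniformly over $T \in E$. Meanwhile, a rung nearest to $t^* + \delta/2$ is eventually below $\min E$, and its marginal score tends to $\Phi(t^*+\delta/2) > s$. So for large $n$, every $T \in E$ triggers a rollback.
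\end{proof}

\begin{proof}[Proof of Proposition \ref{impossible}]
Let $N = 1$, $p_q(x) = 2x$, $p_u(x) = 2(1-x)$, and $s = 1/2$, with unbiased data. Then $r(x) = x$, $Q(t) = 1-t^2$, $U(t) = (1-t)^2$, $C(t) = 2t(1-t)$, and $\tn = 1/2$. A standard $t$ is an unconstrained equilibrium if and only if $H(C(t)) = 1-t$. I use the Neyman--Pearson lemma in this form: if a policy $d$ has $U(d) = U(t)$, then $Q(d) \leq Q(t)$.

(a) Let $H$ be the normal CDF with $H(3/8) = 1/4$ and $H(4/9) = 2/3$. Both $1/3$ and $3/4$ are unconstrained equilibria. Since $1/3 < \tn$, the best is $t^* = 1/3$. Call this parameterization $P$.

Take a constrained equilibrium of a loss-free intervention in $P$. Individuals with costs above $1$ stay unqualified. For them to be no worse off, almost every cohort's policy $d$ must have $U(d) = U(t)$ for some $t \leq 1/3$. Its incentive is then at most $C(t) \leq 4/9$, so its response is some $\pi \leq 2/3$. Hence
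\begin{align*}
R(d,\pi) \leq R(d,2/3) \leq R(t^*,2/3),
\end{align*}
and the last inequality is strict unless $d$ is the standard $t^*$. For the DM to be no worse off, almost all cohorts must face the policy ``accept if and only if $x \geq 1/3$.''

Let $\tau(x) := 6x/(1+5x)$, an increasing diffeomorphism of $[0,1]$. Define $\tilde{P}$ by keeping $H$, $s$, and correct labels, and setting
\begin{align*}
\tilde{p}_y(x) := p_y(\tau(x))\,\tau'(x) \ \ \mbox{for } y \in \{q,u\}, \qquad m := \frac{\frac23 p_q + \frac13 p_u}{\frac14 \tilde{p}_q + \frac34 \tilde{p}_u}.
\end{align*}
The weight $m$ is positive and continuous, and the likelihood function is $6x/(1-x)$. Since $\tau(1/3) = 3/4$, the policy above has incentive $3/8$ in $\tilde{P}$, and the response is $1/4$. The resulting belief odds are $2x/(1-x)$, and the reported density is $\frac23 p_q + \frac13 p_u$. These are exactly the data that the response to the policy produces in $P$. So applying it to all cohorts is also a constrained equilibrium in $\tilde{P}$. But in $\tilde{P}$, accepting if and only if $\tau(x) \geq 1/3$ is an unconstrained equilibrium, and every individual strictly prefers it. The intervention is not loss-free.

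(b) Let $H$ be any continuous, strictly increasing CDF with $H(c) = \frac14 + \frac{1}{10}(c - \frac38)^2$ on $[\frac38,\frac12]$. Then $3/4$ is an unconstrained equilibrium, and
\begin{align*}
R(t,1/4) = \tfrac{1}{32} - \tfrac12\big(t - \tfrac34\big)^2.
\end{align*}
Take any policy $d$, with $U(d) = U(t)$ and response $\pi$. Its incentive is at most $C(t) \leq \min\{\frac12, \frac38 + 2|t - \frac34|\}$, so $\pi \leq \frac14 + \frac25(t - \frac34)^2$. The slope of $R(d,\cdot)$ lies in $[0,1]$, and $R(d,1/4) \leq R(t,1/4)$. Hence
\begin{align*}
R(d,\pi) \ \leq\ R(d,1/4) + \tfrac25\big(t - \tfrac34\big)^2 \ \leq\ \tfrac{1}{32} - \tfrac{1}{10}\big(t - \tfrac34\big)^2.
\end{align*}
The value $1/32$ is reached only if $t = 3/4$ and $d$ maximizes $R(\cdot,1/4)$, that is, only by the standard $3/4$. By Lemma \ref{best}, $t^* = 3/4$. In any constrained equilibrium of a loss-free intervention, almost all cohorts must then face $t^*$, so $\Sigma = \{3/8\}$. Since $t^* > \tn$, the argument preceding Theorem \ref{necessary} gives an $\tilde{H}$ under which this profile is still a constrained equilibrium, while the best equilibrium is below $3/4$. The intervention is not loss-free.

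(c) By hypothesis, ``accept if and only if $x \geq 1/3$,'' applied to all cohorts, is a constrained equilibrium in $P$. Give group $A$ the parameters of $P$ and group $B$ those of $\tilde{P}$. The groups are equivalent, and they differ only by the monotone feature distortion $\tau$ and the sampling weight $m$. As in (a), the data are unchanged, so the profile remains a constrained equilibrium. Both groups play unconstrained equilibria, with qualified fractions $2/3$ and $1/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu and Sen(1991)]{abreu1991}
Abreu, D. and A. Sen (1991). Virtual implementation in Nash equilibrium. \emph{Econometrica} 59, 997--1021.

\bibitem[Chung(2000)]{chung2000}
Chung, K.-S. (2000). Affirmative action as an implementation problem. Working paper.

\bibitem[Coate and Loury(1993)]{coate1993}
Coate, S. and G. C. Loury (1993). Will affirmative-action policies eliminate negative stereotypes? \emph{American Economic Review} 83, 1220--1240.

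\bibitem[Craig and Fryer(2017)]{craig2017}
Craig, A. C. and R. G. Fryer, Jr. (2017). Complementary bias: A model of two-sided statistical discrimination. NBER Working Paper 23811.

\bibitem[Fang(2001)]{fang2001}
Fang, H. (2001). Social culture and economic performance. \emph{American Economic Review} 91, 924--937.

\bibitem[Ghili et~al.(2019)]{ghili2019}
Ghili, S., E. Kazemi, and A. Karbasi (2019). Eliminating latent discrimination: Train then mask. \emph{AAAI Conference on Artificial Intelligence}.

\bibitem[Hu and Chen(2018)]{hu2018}
Hu, L. and Y. Chen (2018). A short-term intervention for long-term fairness in the labor market. \emph{The Web Conference}. arXiv:1712.00064.

\bibitem[Jackson(1992)]{jackson1992}
Jackson, M. O. (1992). Implementation in undominated strategies: A look at bounded mechanisms. \emph{Review of Economic Studies} 59, 757--775.

\bibitem[Komiyama and Shimao(2018)]{komiyama2018}
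Komiyama, J. and H. Shimao (2018). Comparing fairness criteria based on social outcome. arXiv:1806.05112.

\bibitem[Liu et~al.(2020)]{liu2020}
Liu, L. T., A. Wilson, N. Haghtalab, A. T. Kalai, C. Borgs, and J. Chayes (2020). The disparate equilibria of algorithmic decision making when individuals invest rationally. \emph{Conference on Fairness, Accountability, and Transparency}. arXiv:1910.04123.

\bibitem[Maskin(1999)]{maskin1999}
Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.

\bibitem[Matsushima(1988)]{matsushima1988}
Matsushima, H. (1988). A new approach to the implementation problem. \emph{Journal of Economic Theory} 45, 128--144.

\bibitem[Milgrom and Roberts(1990)]{milgrom1990}
Milgrom, P. and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1255--1277.

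\bibitem[Pope and Sydnor(2011)]{pope2011}
Pope, D. G. and J. R. Sydnor (2011). Implementing anti-discrimination policies in statistical profiling models. \emph{American Economic Journal: Economic Policy} 3, 206--231.

\bibitem[Robbins and Monro(1951)]{robbins1951}
Robbins, H. and S. Monro (1951). A stochastic approximation method. \emph{Annals of Mathematical Statistics} 22, 400--407.

\bibitem[Segal(2003)]{segal2003}
Segal, I. (2003). Coordination and discrimination in contracting with externalities: Divide and conquer? \emph{Journal of Economic Theory} 113, 147--181.

\bibitem[Somerstep et~al.(2024)]{somerstep2024}
Somerstep, S., Y. Sun, and Y. Ritov (2024). Learning in reverse causal strategic environments with ramifications on two sided markets. \emph{International Conference on Learning Representations}. arXiv:2404.13240.

\bibitem[Winter(2004)]{winter2004}
Winter, E. (2004). Incentives and discrimination. \emph{American Economic Review} 94, 764--773.

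\bibitem[Yang and Dobbie(2020)]{yang2020}
Yang, C. S. and W. Dobbie (2020). Equal protection under algorithms: A new statistical and legal framework. \emph{Michigan Law Review} 119.

\bibitem[Zhu(2026)]{zhu2026}
Zhu, J. Y. (2026). Interventions against machine-assisted statistical discrimination. arXiv:2310.04585, first posted October 2023.

\end{thebibliography}

\end{document}
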